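# On optimal knots for O'Sullivan, thin plate and Matérn penalised splines

Claude

*Autonomous unpublished manuscript*

**Summary**

A penalised spline replaces a full smoothing spline by one with few knots. We show that, for every design, well placed knots do essentially as well as any low-rank approximation. In one dimension, $K$ knots at the sign changes of a Demmler–Reinsch function give a best rank $K$ approximation to the smoother matrix in spectral norm. Our main theorem treats thin plate and Matérn smoothers in any dimension: a fixed multiple of $K$ knots comes within a factor $1+\varepsilon$ of the best rank $K$ error. The multiple does not depend on the design or the sample size, and the same knots serve for all smoothing parameters. The resulting estimators are minimax up to a constant for every design, which the smoothing spline itself is not. We also prove that O'Sullivan splines are closer to smoothing splines than P-splines are.

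## 1 Introduction

Most spline smoothing is now done with far fewer knots than observations. Examples are the penalised splines of O'Sullivan (1986), the P-splines of Eilers & Marx (1996), low-rank thin plate splines and kriging (Ruppert, Wand & Carroll, 2003) and predictive processes (Banerjee, Gelfand, Finley & Sang, 2008). Wand & Ormerod (2008) asked how close an O'Sullivan spline with a modest number of knots is to the smoothing spline, and whether it is closer than a P-spline. They studied this by simulation and left the theory open. They also observed that equal spacing and quantile spacing of the knots can each fail for some designs.

There is a natural benchmark for such questions. The full smoother matrix $\mathbf S(\lambda)$ has eigenvalues $\gamma_j/(\gamma_j+\lambda)$, where $\gamma_1\ge\gamma_2\ge\cdots$ depend on the design. Its best rank $K$ approximation is obtained by truncating its eigen-expansion, and the error is determined by $\gamma_{K+1}$. Optimality of this kind is the main argument for abandoning knots in favour of eigenbases (Hastie, 1996; Wood, 2003; P. Bach, 2026). What, then, is lost by using knots? Existing theory gives three kinds of partial answer:

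- Asymptotic results for penalised splines (e.g. Claeskens, Krivobokova & Opsomer, 2009; Xiao, 2019) assume regular designs and nearly equally spaced knots.
- Results for general kernels involve the whole tail of the spectrum (e.g. F. Bach, 2013; Alaoui & Mahoney, 2015). Dolbeault, Krieg & Ullrich (2023) show that $CK$ knots achieve $K^{-1}\sum_{j>K}\gamma_j$ in place of $\gamma_{K+1}$. This is sharp for general kernels (Hinrichs, Krieg, Novak & Vybíral, 2022), and it can exceed $\gamma_{K+1}$ by any factor even for cubic splines. Yang, Pilanci & Wainwright (2017) obtain minimax estimators from random sketches rather than knots, under a condition on the same tail.
- Melkman & Micchelli (1978) show that spline spaces attain certain $L_2$ widths exactly. Their argument rests on total positivity and is confined to one dimension.

Our main result is that, for thin plate and Matérn smoothers in any dimension and for every design, there is a set $Z$ of at most $C_\varepsilon K$ knots whose smoother matrix satisfies
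$$
\|\mathbf S(\lambda)-\mathbf S_Z(\lambda)\|\le(1+\varepsilon)\min_{\operatorname{rank}\mathbf A\le K}\|\mathbf S(\lambda)-\mathbf A\|\qquad\text{for all }\lambda>0 .
$$
Here $C_\varepsilon$ depends only on $\varepsilon$, the dimension and the smoothness. For thin plate splines it is of order $\log(2/\varepsilon)$. In addition we (a) adapt the idea of Melkman & Micchelli to show that exactly $K$ knots, with $\varepsilon=0$, suffice for O'Sullivan splines, (b) prove the comparison with P-splines that Wand & Ormerod found by simulation, (c) obtain risk bounds for additive mixed models, and minimaxity for every design, and (d) show that the main result fails if the knots must be design points.

Section 2 sets up the smoothers. O'Sullivan splines are treated in Section 3 and compared with P-splines in Section 4. Section 5 deals with mixed models. The main theorem is stated and proved in Section 6. Section 7 concerns estimation performance, and Section 8 has closing remarks.

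## 2 Penalised Splines

Suppose that $\mathbf y$ has mean $\mathbf f=(f(x_1),\ldots,f(x_n))^T$ and covariance matrix $\sigma^2\mathbf I$. The design points $x_i\in\mathbb R^d$ may be tied, and $n_U$ of them are distinct. Write $\|f\|_n^2=\sum_if(x_i)^2$. Matrix norms are spectral norms. We consider two penalties $J$ on a space $\mathcal H$ of continuous functions.

*Thin plate.* For an integer $s=m>d/2$,
$$J(f)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\int_{\mathbb R^d}(D^\alpha f)^2 .$$
The null space $\mathcal N$ consists of the polynomials of degree less than $m$. The case $d=1$ gives smoothing splines.

*Matérn.* Here $J$ is the squared reproducing kernel Hilbert space norm of a Matérn covariance with smoothness $\nu>0$ and any range and variance. Thus $\mathcal H=H^s(\mathbb R^d)$ with $s=\nu+d/2$, and $\mathcal N=\{0\}$.

Let $M=\dim\mathcal N$ and let $J(\cdot,\cdot)$ be the bilinear form of $J$. A set is *unisolvent* if no non-zero element of $\mathcal N$ vanishes on it. The design is assumed to be unisolvent. For a closed subspace $V\supseteq\mathcal N$ of $\mathcal H$, let $\mathbf S_V(\lambda)$ be the smoother matrix of the minimiser of
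$$\sum_{i=1}^n\{y_i-g(x_i)\}^2+\lambda J(g),\qquad g\in V .$$
The full smoother is $\mathbf S=\mathbf S_{\mathcal H}$.

Let $\boldsymbol\Pi$ be the projection of $\mathbb R^n$ onto the orthogonal complement of the value vectors of $\mathcal N$. Define $Tf=\boldsymbol\Pi\mathbf f$ on the Hilbert space $(\mathcal H/\mathcal N,J)$, and let $P_V$ be the orthogonal projection onto $V/\mathcal N$. The ridge regression formula gives
$$\mathbf I-\mathbf S_V(\lambda)=\lambda(\mathbf G_V+\lambda\mathbf I)^{-1}\boldsymbol\Pi,\qquad \mathbf G_V=TP_VT^*,\qquad\mathbf G=TT^*. \tag{1}$$
Put $\gamma_1=\cdots=\gamma_M=\infty$. Let $\gamma_{M+1}\ge\gamma_{M+2}\ge\cdots$ be the eigenvalues of $\mathbf G$ on the range of $\boldsymbol\Pi$, followed by zeros. Exactly $n_U$ of the $\gamma_j$ are non-zero. The corresponding orthonormal eigenvectors of $\mathbf S$ are the value vectors of the *Demmler–Reinsch functions* $\phi_j$, which for $j>M$ satisfy
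$$\sum_i\phi_j(x_i)h(x_i)=\gamma_jJ(\phi_j,h),\qquad h\in\mathcal H. \tag{2}$$
The Courant–Fischer and Eckart–Young theorems give, for $t>0$ and $K\ge M$,
$$\gamma_k>t\iff \|f\|_n^2>tJ(f)\text{ for all }f\ne0\text{ in some }k\text{-dimensional subspace of }\mathcal H, \tag{3}$$
$$\min_{\operatorname{rank}\mathbf A\le K}\|\mathbf S(\lambda)-\mathbf A\|=\frac{\gamma_{K+1}}{\gamma_{K+1}+\lambda}. \tag{4}$$

For a finite unisolvent knot set $Z$, let $V_Z$ be the space of minimum penalty interpolants at $Z$, and write $\mathbf S_Z=\mathbf S_{V_Z}$. This is the usual $|Z|$-dimensional space of radial basis functions centred at the knots. For smoothing splines it consists of the natural splines with knots $Z$.

The O'Sullivan spline, or O-spline, uses all splines of degree $2m-1$ with interior knots $Z$ on an interval $[a,b]$ containing the design. When these are continued outside $[a,b]$ as polynomials of degree $m-1$, they form a space $V\supseteq V_Z$ of dimension $|Z|+2m$.

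The quality of a knot set is governed by one number,
$$e(Z)=\sup\{\|f\|_n^2:\ f=0\text{ on }Z,\ J(f)\le1\}.$$
The following resolvent argument is familiar from work on the Nyström method (e.g. F. Bach, 2013). Write $R_V(f,\lambda)=E\|\mathbf S_V(\lambda)\mathbf y-\mathbf f\|^2$.

**Lemma.** *Suppose that $V\supseteq V_Z$ and $e(Z)\le t$. Then, for all $\lambda>0$,*

*(a) $\mathbf 0\preceq\mathbf S-\mathbf S_V\preceq\{t/(t+\lambda)\}\mathbf I$;*

*(b) $\|(\mathbf S-\mathbf S_V)\mathbf y\|\le(t/\lambda)\|\mathbf y-\mathbf S\mathbf y\|$ for every $\mathbf y$;*

*(c) $R_V(f,\lambda)\le(1+t/\lambda)^2R_{\mathcal H}(f,\lambda)$ for every $f$;*

*(d) $R_V(f,\lambda)\le\sigma^2\dim V+tJ(f)$ if $\lambda\le2t$.*

**Proof.** The orthogonal complement of $V_Z/\mathcal N$ is represented by the functions vanishing on $Z$. Hence $\mathbf 0\preceq\mathbf G-\mathbf G_V\preceq t\mathbf I$. By (1),
$$\mathbf 0\preceq\mathbf S-\mathbf S_V\preceq\lambda\{(\mathbf G_V+\lambda\mathbf I)^{-1}-(\mathbf G_V+(\lambda+t)\mathbf I)^{-1}\},$$
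which gives (a). The identity $\mathbf S-\mathbf S_V=(\mathbf G_V+\lambda\mathbf I)^{-1}(\mathbf G-\mathbf G_V)(\mathbf I-\mathbf S)$ gives (b). For (c), apply (b) to $\mathbf f$ and note that $\operatorname{tr}\mathbf S_V^2\le\operatorname{tr}\mathbf S^2$ by (a).

For (d), the variance is at most $\sigma^2\dim V$. Since $\mathbf G\preceq\mathbf G_V+t\mathbf I$, the squared bias $\|\lambda(\mathbf G_V+\lambda\mathbf I)^{-1}Tf\|^2$ is at most $J(f)\sup_{u\ge0}\lambda^2(u+t)/(u+\lambda)^2$. The supremum equals $t$ when $\lambda\le2t$. $\square$

## 3 Optimal Knots for O'Sullivan Penalised Splines

In one dimension nothing is lost by using knots. The idea of placing them at the zeros of an eigenfunction is due to Melkman & Micchelli (1978). We give a direct proof for an arbitrary design.

**Theorem 1.** *Let $d=1$, $J(f)=\int(f^{(m)})^2$ and $m\le K<n_U$. There is a unisolvent set $Z$ of at most $K$ knots, strictly inside the range of the design, with $e(Z)=\gamma_{K+1}$. The natural spline smoother $\mathbf S_Z(\lambda)$ attains the minimum in (4) for every $\lambda$, and the O-spline smoother with these knots is at least as close to $\mathbf S(\lambda)$.*

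**Proof.** Order the design points, and count sign changes after discarding zeros. A natural spline $g$ with knots $z_1<\cdots<z_r$ satisfies $J(g,h)=\sum c_ih(z_i)$, where $(-1)^mc_i$ is the jump of $g^{(2m-1)}$ at $z_i$. We use the following form of Rolle's theorem.

(R) *If $g\notin\mathcal N$ has strictly alternating signs at $k+1$ points, then $(c_i)$ has at least $\max(k,m)$ sign changes.*

Indeed, $g^{(m)}$ has at least $\max(k-m,0)$ sign changes. It is non-zero and compactly supported, so each of $m$ further differentiations adds one.

*The knots.* Take $\mathbf u\ne\mathbf 0$ that is constant on ties, supported on $K+1$ distinct design points, and orthogonal to the value vectors of $\phi_1,\ldots,\phi_K$. It has at most $K$ sign changes. Now $\mathbf G\mathbf u$ is the value vector of a natural spline $g$ with $J(g,h)=\sum u_ih(x_i)$. By (R) it too has at most $K$ sign changes, and so do all the iterates $\mathbf G^r\mathbf u$. After normalisation these converge to the value vector of a Demmler–Reinsch function $\phi$ with eigenvalue $0<\gamma\le\gamma_{K+1}$. This vector has $k\le K$ sign changes, and $k\ge m$ by (2) and (R).

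Choose a zero $\kappa_l$ of $\phi$ at each sign change. Put $Z=\{\kappa_1,\ldots,\kappa_k\}$ and $\omega(x)=\prod_l(x-\kappa_l)$. We may assume that $\omega(x_i)\phi(x_i)\ge0$ for all $i$. Each component of $\mathbb R\setminus Z$ contains a design point where $\phi\ne0$.

*The sign of the kernel.* Let $H_Z$ be the reproducing kernel of $\{f:f=0\text{ on }Z\}$ under $J$. For $x'\notin Z$, the function $g=H_Z(\cdot,x')$ is a natural spline with knots $Z\cup\{x'\}$, and $g(x')>0$. We claim that
$$\omega(x)\omega(x')H_Z(x,x')\ge0\qquad\text{for all }x. \tag{5}$$
If this failed at $x$, the signs of $g$ at $x$ and $x'$ would be consistent with alternation on the $k+2$ points $Z\cup\{x,x'\}$. Adding a small natural spline with knots $Z$ and suitable signs on $Z$ would make the alternation strict. By (R), a sequence of $k+1$ coefficients would then have $k+1$ sign changes, which is impossible. This proof of (5) applies to any set of at least $m$ knots.

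The inequality is strict if $x$ and $x'$ lie in the same component of $\mathbb R\setminus Z$. For if $g(x)=0$, then also $g=H_{Z\cup\{x\}}(\cdot,x')$. Comparing (5) for $Z$ and for $Z\cup\{x\}$ shows that $g$ vanishes on the side of $x$ away from $x'$. But $g$ is a single polynomial from $x'$ to a point beyond $x$, so $g(x')=0$, a contradiction.

*Conclusion.* The number $e(Z)$ is the largest eigenvalue of the matrix with entries $\operatorname{sign}\{\omega(x_i)\omega(x_j)\}H_Z(x_i,x_j)$, indexed by the observations with $x_i\notin Z$. This matrix is non-negative by (5). Taking $h=H_Z(\cdot,x_j)$ in (2) shows that $(|\phi(x_i)|)$ is an eigenvector with eigenvalue $\gamma$. The strictness just proved makes all its entries positive. A positive eigenvector of a non-negative matrix belongs to the spectral radius, so $e(Z)=\gamma$.

Finally, $\mathbf S_Z$ has rank at most $K$, so part (a) of the Lemma and (4) force $\gamma=\gamma_{K+1}$. The remaining assertions follow from the same two results. $\square$

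The non-zero finite eigenvalues are simple (Demmler & Reinsch, 1975), so the rule is to place the knots where $\phi_{K+1}$ changes sign. It involves neither $\mathbf y$ nor $\lambda$, and it keeps the banded matrices of the B-spline basis.

## 4 Comparison with P-splines

Now take cubic splines with $K\ge2$ equally spaced interior knots, with spacing $h$, on $[a,b]$. Let $\mathbf S_O(\lambda)$ be the O-spline smoother. Let $\mathbf S_P(\lambda)$ be the P-spline smoother with penalty $\lambda h^{-3}\|\mathbf D_2\boldsymbol\nu\|^2$, where $\boldsymbol\nu$ holds the coefficients in the uniform B-spline basis and $\mathbf D_2$ takes second differences. Wand & Ormerod matched degrees of freedom rather than smoothing parameters, so in part (b) below the P-spline may use any smoothing parameter.

**Proposition 1.** *(a) For every design and every $\lambda$, $\ \mathbf 0\preceq\mathbf S(\lambda)-\mathbf S_O(\lambda)\preceq\mathbf S(\lambda)-\mathbf S_P(\lambda)$.*

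*(b) Fix $\lambda$ and a design with $n_U\ge4$. As $h\to0$,*
$$\|\mathbf S(\lambda)-\mathbf S_O(\lambda)\|=O(h^3),\qquad\liminf h^{-2}\inf_{\lambda'>0}\|\mathbf S(\lambda)-\mathbf S_P(\lambda')\|>0 .$$

**Proof.** The entries of $h^{-2}\mathbf D_2\boldsymbol\nu$ are the values of the piecewise linear function $g''$ at $a$, $b$ and the interior knots. Integration over each knot interval gives
$$h^{-3}\|\mathbf D_2\boldsymbol\nu\|^2=J(g)+\frac{h^2}6\int_a^b(g''')^2+\frac h2\{g''(a)^2+g''(b)^2\}. \tag{6}$$
For each smoother, the minimum of the penalised criterion is the inner product of $\mathbf y$ with the residual vector. By (6) the three minima are ordered, which proves (a).

A function vanishing at the knots has $f(x)^2\le Ch^3J(f)$ on $[a,b]$. So $e(Z)=O(h^3)$, and the Lemma gives the first part of (b).

For values $\mathbf v$ at the distinct design points, let $g_{\mathbf v}$ be the natural cubic interpolant. Put $A(\mathbf v)=J(g_{\mathbf v})$ and $A_3(\mathbf v)=\int(g_{\mathbf v}''')^2$. Let $A_P(\mathbf v)$ be the minimum of (6) over the splines on the grid that take these values. Every interpolant satisfies $J(g)=A(\mathbf v)+J(g-g_{\mathbf v})$. We claim that
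$$A_P=A+(h^2/6)A_3+o(h^2). \tag{7}$$

For the upper bound, interpolate $g_{\mathbf v}''$ linearly on the grid and integrate twice, matching value and slope at $a$. The errors in the second and third derivatives are $O(h)$ and $O(1)$, and they vanish outside at most $n$ knot intervals. The error in the values is therefore $O(h^2)$. Applying this linear construction to a suitable $\mathbf v+O(h^2)$ gives an exact interpolant $g$ with $J(g-g_{\mathbf v})=O(h^3)$, $g''(a)=g''(b)=0$ and $g'''\to g_{\mathbf v}'''$ in $L_2$.

For the lower bound, the upper bound shows that the minimisers have $J(g-g_{\mathbf v})\to0$ and third derivatives bounded in $L_2$. These derivatives converge weakly to $g_{\mathbf v}'''$, and weak lower semicontinuity of the norm completes the proof of (7).

Identify quadratic forms with matrices, and let $W$ be the diagonal matrix of multiplicities. The two smoothers are the images of $(W+\lambda A)^{-1}$ and $(W+\lambda'A_P)^{-1}$ under a fixed injective linear map. If they differed by $o(h^2)$ along a sequence, then $\lambda'A_P-\lambda A=o(h^2)$, and (7) would make $A_3$ a multiple of $A$. Take as coordinates the values of $g_{\mathbf v}''$ at the $n_U-2\ge2$ interior design points. Both forms then have positive diagonals, but the first off-diagonal is positive for $A$ and negative for $A_3$. So they are not proportional. $\square$

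## 5 Mixed Model Formulation

Knots chosen for one predictor at a time remain good in an additive mixed model. Suppose that there are $q$ smooth terms, with matrices $\mathbf G_1,\ldots,\mathbf G_q$ as in (1), and that their polynomial parts are among the fixed effects. Let any further random effects have covariance matrix $\sigma^2\mathbf G_0$, and let $\boldsymbol\Pi$ now remove all fixed effects. The best linear unbiased predictor of the conditional mean is
$$\mathbf y-(\mathbf G+\mathbf I)^{-1}\boldsymbol\Pi\mathbf y,\qquad\mathbf G=\boldsymbol\Pi\Big(\mathbf G_0+\sum_{l=1}^q\mathbf G_l/\lambda_l\Big)\boldsymbol\Pi .$$
Using knots $Z_l$ for the $l$th term lowers $\mathbf G$ by a positive semidefinite matrix of norm at most
$$\Delta=\sum_{l=1}^qe(Z_l)/\lambda_l .$$
Parts (a)–(c) of the Lemma used nothing else, so they hold with $\lambda=1$ and $t=\Delta$. In particular, for every value of the conditional mean, the risk is at most $(1+\Delta)^2$ times that of the fit with full smoothing splines. No condition on the joint behaviour of the predictors is needed.

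## 6 General Dimension Extension

There is no counterpart of (R) when $d\ge2$, and a different argument is required. In the Matérn case $\mathbf G$ is the kernel matrix and $e(Z)=\|\mathbf G-\mathbf G_{V_Z}\|$ is the error of its Nyström approximation, so the result is also a relative error bound for that approximation.

**Theorem 2.** *Consider a thin plate or Matérn penalty, and let $0<\varepsilon\le1$. There is a constant $C_\varepsilon$, depending only on $d$, $s$ and $\varepsilon$, with the following property. For every design and every $K\ge\max(M,1)$ there is a unisolvent set $Z\subset\mathbb R^d$ such that*
$$|Z|\le C_\varepsilon K,\qquad e(Z)\le(1+\varepsilon)\gamma_{K+1}.$$
*Consequently $\|\mathbf S(\lambda)-\mathbf S_Z(\lambda)\|$ is at most $1+\varepsilon$ times the minimum in (4), for all $\lambda>0$. For thin plate splines one may take $C_\varepsilon=C\log(2/\varepsilon)$.*

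The proof divides space into $O(K)$ cubes and $O(K)$ annuli. A few knots control each cube. An annulus may span arbitrarily many scales, so it cannot be filled with knots. Instead we cut it into pieces that carry no eigenvalue above $\gamma_{K+1}$, and use knots only to isolate these pieces from each other.

Several ingredients have precedents. Partitions adapted to a measure go back to Birman & Solomyak (1967); see Kesseböhmer & Niemann (2022) and Nursultanov & Rozenblum (2026) for recent eigenvalue estimates of that type. Grigor'yan, Netrusov & Yau (2004) count eigenvalues with disjoint annuli. The centres in Step 3 resemble the keystone cubes of Fefferman, Israel & Luli (2014). Steps 6 and 8 use the standard hole-filling and IMS localisation devices.

**Proof.** Put $t=\gamma_{K+1}$. If $t=0$, take the $n_U\le K$ design points as knots. Otherwise let $P$ be the measure with unit mass at each $x_i$. Constants $C$ depend only on $d$ and $s$, and balls $B(x,r)$ are open. It suffices to obtain $e(Z)\le(1+C\varepsilon)t$. The statement about $\mathbf S_Z$ then follows from the Lemma.

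*Step 1: local penalties and stable sets.* In the thin plate case let $J_U$ be the penalty integral restricted to $U$, and put $\tau_U=0$.

In the Matérn case we may rescale so that $J(f)=\int(1+|\xi|^2)^s|\hat f(\xi)|^2d\xi$, with the unitary Fourier transform. Write $s=k+\theta$ with $k$ an integer and $0\le\theta<1$. Expand $(1+|\xi|^2)^k=\sum_{|\alpha|\le k}c_\alpha\xi^{2\alpha}$, where $c_\alpha>0$. For $\theta>0$,
$$(1+|\xi|^2)^\theta=1+\frac{\theta}{\Gamma(1-\theta)}\int_0^\infty(1-e^{-u|\xi|^2})e^{-u}u^{-1-\theta}\,du .$$
Hence $J=J_{\mathbb R^d}$, where
$$J_U(f)=\sum_{|\alpha|\le k}c_\alpha\Big[\int_U(D^\alpha f)^2+\int_U\!\int_U\{D^\alpha f(x)-D^\alpha f(z)\}^2\Lambda(x-z)\,dx\,dz\Big].$$
Here $\Lambda=0$ if $\theta=0$, and otherwise $\Lambda(x)$ is a positive multiple of $\int_0^\infty e^{-u-|x|^2/(4u)}u^{-1-\theta-d/2}du$. The substitution $u=|x|^2v$ shows that $|x|^{d+2\theta}\Lambda(x)$ is bounded above, and bounded away from zero on bounded sets. Put
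$$\tau_U(g)=\sum_{|\alpha|\le k}c_\alpha\int_U\{D^\alpha g(x)\}^2\int_{U^c}\Lambda(x-z)\,dz\,dx .$$

In both cases $J_U$ is superadditive over disjoint sets. Also $J(g)=J_U(g)+2\tau_U(g)$ when $g$ has compact support in the open set $U$. Call $U$ *stable* if
$$\int g^2dP\le t\{J_U(g)+4\tau_U(g)\}\qquad\text{for all such }g\in\mathcal H .$$
If the $g_i$ are compactly supported in disjoint open sets $U_i$, then
$$J\Big(\sum_ig_i\Big)\le\sum_i\{J_{U_i}(g_i)+4\tau_{U_i}(g_i)\}.$$
To see this, use $(u-v)^2\le2u^2+2v^2$ for the pairs $(x,z)$ that do not lie in a common $U_i$. It follows from (3) that
$$\text{a disjoint family of unstable open sets has at most }K\text{ members.} \tag{8}$$

*Step 2: pinning.* Let $U$ be the open unit cube or the shell $\{1<|x|<2\}$. Let $|f|_{s,U}$ be the top order Sobolev seminorm, in Slobodeckij form if $s$ is fractional. Choose a finite subset of $U$ that determines polynomials of degree less than $s$ on each component. By the usual compactness argument, $\|f\|_{H^s(U)}\le C|f|_{s,U}$ for $f$ vanishing on it.

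The embeddings of $H^s(U)$ into $C(\bar U)$ and $H^{\lceil s\rceil-1}(U)$ are compact. So, by adding enough points of a dense sequence, we can make these two norms of $f$ an arbitrarily small multiple of $|f|_{s,U}$. Otherwise a limit would be a non-zero continuous function vanishing on a dense set.

Now translate $U$ and dilate it by $\rho$, with $\rho\le1$ in the Matérn case. For each $0<\eta\le1$ we obtain a unisolvent set, of size depending only on $d,s,\eta$, such that
$$\rho^{d-2s}\sup_{\bar U}f^2+\sum_{|\alpha|<s}\rho^{2|\alpha|-2s}\int_U(D^\alpha f)^2\le\eta J_U(f) \tag{9}$$
whenever $f$ vanishes on it. To *pin* $U$ is to include this set among the knots.

*Step 3: centres.* Let $r_0=\infty$ in the thin plate case and $r_0=1$ in the Matérn case. For $r\le r_0$ there is a function $g\in C_c^\infty(B(x,2r))$, equal to 1 on $B(x,r)$, with $2J(g)\le C_0r^{d-2s}$. Call such a ball $B(x,r)$ *heavy* if $P\{B(x,r)\}>C_0tr^{d-2s}$. Its double $B(x,2r)$ is then unstable. Since $P$ is finite and $2s>d$, heavy radii are bounded away from zero.

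Select heavy balls one at a time so that their doubles are disjoint. At each stage take a radius less than twice the infimum of those still available. By (8) the process stops after at most $K$ steps. Let $Y$ be the set of centres, or any one point if there are none.

Given a heavy ball $B(x,r)$, consider the first selected ball whose double meets $B(x,2r)$. It was selected while $B(x,r)$ was available, so its radius is less than $2r$. Therefore $\operatorname{dist}(x,Y)<6r$. This remains true if finitely many points are added to $Y$, as they will be in Step 8. Put $N=K+|Y|$.

In the Matérn case let $j_1=0$. In the thin plate case take an integer $j_1$ with $\operatorname{dist}(x_i,Y)<2^{j_1}$ for all $i$. Take an integer $j_0<j_1$ so small that points of $Y$ are at least $2^{j_0}$ apart and $P(\mathbb R^d)\le t2^{j_0(d-2s)}$. Put $\delta(x)=\max\{\operatorname{dist}(x,Y),2^{j_0}\}$. Then
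$$P\{B(x,r)\}\le Ctr^{d-2s}\qquad\text{whenever }r\le\min\{\delta(x)/6,\,r_0\}. \tag{10}$$

*Step 4: shells and cubes.* Let $Y_j=Y$ for $j\le j_0$. For $j>j_0$ let $Y_j$ be a maximal subset of $Y_{j-1}$ with mutual distances at least $2^j$. Every point of $Y$ is at distance less than $2^{j+1}$ from $Y_j$.

Consider the pairs $(p,j)$ with $p\in Y_j$ and $j_0\le j\le j_1$. Call a pair *regular* if $j_0<j<j_1$ and no point of $Y$ has distance from $p$ in $[2^{j-5},2^{j+5}]$. Its *shell* is then $\{2^j<|x-p|<2^{j+1}\}$. We need three facts.

(i) *There are at most $CN$ irregular pairs.* The two extreme levels contribute at most $2|Y|$. For any other irregular pair there is a point $p'\ne p$ of $Y_{j-6}$ with $|p-p'|<2^{j+6}$. One of $p,p'$ therefore lies in $Y_{j-6}\setminus Y_{j+6}$, and we charge the pair to that point. A point is charged at no more than 12 levels $j$. Since $Y_j$ is $2^j$-separated, it is charged at most $C$ times at each level.

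(ii) *Distinct shells are disjoint.* On the shell of $(p,j)$ we have $2^{j-1}<\delta\le2^{j+1}$. If it meets the shell of $(p',j')$ with $j'\ge j$, then $j'\le j+1$ and $|p-p'|<2^{j+3}$. Regularity gives $|p-p'|<2^{j-5}$. Both points lie in $Y_j$, so $p=p'$, and hence $j=j'$.

(iii) *What remains can be covered by $CN$ cubes of size comparable to $\delta$.* Let $W$ be the part of $\{\delta<2^{j_1}\}$ outside all closed shells. Take $x\in W$ with $2^j\le\delta(x)<2^{j+1}$, and $p\in Y_j$ with $|x-p|<2^{j+2}$. Suppose that $(p,j)$ is regular. Then $|x-p|\ge2^j$, and $p\in Y_{j+1}$ because no other point of $Y_j$ is within $2^{j+5}$ of $p$. Since $x\in W$, the pair $(p,j+1)$ must be irregular. In either case there is an irregular pair $(p,i)$ with
$$|x-p|<2^{i+2},\qquad2^{i-1}\le\delta(x)<2^{i+1}.$$
Tile $\mathbb R^d$ by the maximal dyadic cubes $Q$ with $100\operatorname{diam}Q\le\inf_Q\delta$. Since $\delta$ is 1-Lipschitz, maximality gives $\delta\le202\operatorname{diam}Q$ on $Q$. By (i), the family $\mathcal Q$ of those cubes that meet $W$ has at most $CN$ members.

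*Step 5: the knots.* A *run* is a maximal sequence of shells with a common centre and consecutive levels. Each run is preceded by an irregular pair, so there are at most $CN$ runs. A cube in $\mathcal Q$ can meet only the first or last shell of a run. Indeed, any other shell at level $j$ is at distance at least $2^{j-1}$ from $W$, while a cube meeting it has diameter at most $2^{j+1}/100$.

Mark the first and last shell of every run. Then move outwards through the other shells of the run, accumulating them until the open annulus they form is unstable. When that happens, mark the shell just added and start afresh with the next one. By (ii) and (8) this creates at most $K$ further marks in all. The non-empty open annuli between successive marked shells are called *gaps*. There are at most $CN$ gaps, and each is stable.

Pin the cubes in $\mathcal Q$, the marked shells, and the first $L$ and last $L$ shells of every gap. This defines $Z$, and at most $CLN$ sets are pinned. The numbers $L$ and $\eta$ are fixed below.

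From now on let $f$ vanish on $Z$. By (10), a pinned set $U$ of size $\rho$ has $P(\bar U)\le Ct\rho^{d-2s}$. So (9) gives
$$\int_{\bar U}f^2dP\le C\eta tJ_U(f)\le\tfrac14tJ_U(f) \tag{11}$$
once $\eta$ is below a constant. We shall show that every gap $D$ satisfies
$$\int_Df^2dP\le(1+C\varepsilon)tJ_D(f). \tag{12}$$
The cubes and the marked shells form two disjoint families, and up to null sets both lie outside the gaps. Their closures and the gaps cover $\{\delta<2^{j_1}\}$. Hence (11), (12) and superadditivity will give
$$\int_{\{\delta<2^{j_1}\}}f^2dP\le(1+C\varepsilon)tJ(f). \tag{13}$$
For gaps of at most $2L$ shells, (12) follows from (11). So let $D$ be a longer gap.

*Step 6: thin plate gaps.* Fix $\eta$, independently of $\varepsilon$, so that (11) holds. We may assume that $J_D(f)>0$, since otherwise $f=0$ on $D$. Number the shells from one end of $D$. Let $a_i$ be the penalty of $f$ on the $i$th shell, and put $A_i=a_1+\cdots+a_i$. Define $a_i'$ and $A_i'$ in the same way from the other end.

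For $i,l\le L$ take a smooth radial cut-off $\chi$ that rises from 0 to 1 inside the $i$th shell from one end, and returns to 0 inside the $l$th shell from the other. By (9) and Leibniz's rule, the penalty of $\chi f$ on these two shells is at most $C_1(a_i+a_l')$. Apply stability to $\chi f$, and (11) to the first $i$ and last $l$ shells. This gives
$$t^{-1}\int_Df^2dP\le J_D(f)+\big(C_1a_i-\tfrac34A_i\big)+\big(C_1a_l'-\tfrac34A_l'\big).$$

Suppose that $C_1a_i-\frac34A_i>\varepsilon J_D(f)$ for every $i\le L$. Then $A_1>\varepsilon J_D(f)/C_1$ and $A_i\ge\{1+3/(4C_1)\}A_{i-1}$. For a suitable $L\le C\log(2/\varepsilon)$ this makes $A_L>J_D(f)$, which is impossible. So some $i$ makes the first bracket at most $\varepsilon J_D(f)$, and likewise some $l$ for the second. This proves (12).

The set in (13) contains the whole design, and $N\le2K$. The thin plate case is complete.

*Step 7: Matérn gaps.* Write $D=\{r_1<|x|<r_2\}$, where $r_2\le1$. Let $L\ge2$, and take the cut-off above with $i=l=L$, chosen so that $0\le\chi\le1$ and $|D^\beta\chi(x)|\le C|x|^{-|\beta|}$ for $|\beta|\le k+1$. Put $g=\chi f$.

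We first bound $\tau_D(g)$, which is zero unless $\theta>0$. For $x$ in the support of $g$, the integrals of $\Lambda(x-z)$ over $\{|z|\le r_1\}$ and $\{|z|\ge r_2\}$ are at most
$$Cr_1^d|x|^{-d-2\theta}\qquad\text{and}\qquad Cr_2^{-2\theta}.$$
The integrals over the $(L-1)$th shells from the inner and outer ends are at least
$$C^{-1}(2^Lr_1)^d|x|^{-d-2\theta}\qquad\text{and}\qquad C^{-1}(2^{-L}r_2)^{-2\theta}.$$
These two shells lie in $D$, and $g$ vanishes on them. Hence $\tau_D(g)\le C2^{-L\min(d,2\theta)}J_D(g)$. Fix $L$ so that this is at most $\varepsilon J_D(g)$.

Next we compare $J_D(g)$ with $J_D(f)$. For $|\alpha|\le k$ write $D^\alpha g=\chi u+v$, where $u=D^\alpha f$. The remainder $v$ is supported in the two $L$th shells and involves only derivatives of $f$ of order less than $|\alpha|$. For its part $v_\rho$ in the shell of size $\rho$, the bracket defining $J_D$ is at most
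$$C\Big(\rho^{-2\theta}\int v_\rho^2+\rho^{2-2\theta}\int|\nabla v_\rho|^2\Big),$$
the second term being absent if $\theta=0$. This is seen by splitting the double integral at $|x-z|=\rho$. By (9) and $\rho\le1$, it is at most $C\eta J_D(f)$.

For $\chi u$ we have $\int_D(\chi u)^2\le\int_Du^2$. If $\theta>0$, consider also a pair $x,z\in D$. If neither point is in a pinned shell, then $\chi=1$ at both. If, say, $x$ is in a pinned shell, use
$$|\chi(x)u(x)-\chi(z)u(z)|\le|u(x)-u(z)|+|\chi(x)-\chi(z)|\,|u(x)| .$$
Since $\int\{\chi(x)-\chi(z)\}^2\Lambda(x-z)\,dz\le C|x|^{-2\theta}$, inequality (9) bounds the integrated square of the last term by $C\eta J_D(f)$. The triangle inequality now gives $J_D(g)\le(1+C\eta^{1/2})J_D(f)$.

Take $\eta\le\varepsilon^2$, and small enough for (11). Stability and the first inequality in (11) give
$$\int_Df^2dP\le C\eta tJ_D(f)+t(1+4\varepsilon)J_D(g)\le(1+C\varepsilon)tJ_D(f).$$
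This proves (12). Hence (13) holds, and it covers the region $\{\delta<1\}$.

*Step 8: the rest of space in the Matérn case.* Take a real $\psi\in C_c^\infty(B(0,R))$ with $\int\psi^2=1$, obtained by dilating a fixed function. Put $\psi_z=\psi(\cdot-z)$. Plancherel's theorem in $z$ gives
$$\int J(\psi_zf)\,dz=\iint(1+|\xi+\zeta|^2)^s|\hat\psi(\zeta)|^2|\hat f(\xi)|^2\,d\zeta\,d\xi\le J(f)\int(1+|\zeta|)^{2s}|\hat\psi(\zeta)|^2d\zeta .$$
Choose $R\ge1$, depending only on $d,s,\varepsilon$, so that the last integral is at most $1+\varepsilon$ and $\int_{|x|>R}\Lambda\le\varepsilon$.

By (8), a maximal disjoint family of unstable balls $B(z_i,2R)$ has at most $K$ members. In Step 3 add at most $CR^dK$ points to $Y$ so that $\delta<1$ on every $B(z_i,5R)$. We claim that
$$\int(\psi_zf)^2dP\le(1+C\varepsilon)tJ(\psi_zf)\qquad\text{for every }z .$$
If $B(z,2R)$ is stable, this follows from $\tau_{B(z,2R)}(\psi_zf)\le\varepsilon J(\psi_zf)$. Otherwise, by maximality, $B(z,R)$ lies in some $B(z_i,5R)$. Then $\psi_zf$ is supported in $\{\delta<1\}$ and vanishes on $Z$, so (13) applies to it.

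Integrating over $z$ gives $\int f^2dP\le(1+C\varepsilon)tJ(f)$. Since $N\le CR^dK$, and $L$, $\eta$ and $R$ depend only on $d,s,\varepsilon$, we have $|Z|\le C_\varepsilon K$. $\square$

Apart from (3), the proof for $t>0$ used only that $P$ is finite and compactly supported. It therefore also applies to a compactly supported population distribution of the predictors. In the language of approximation theory, $C_\varepsilon K$ function values attain the $K$th Kolmogorov width of the Sobolev ball in $L_2(P)$ to within a factor $1+\varepsilon$, uniformly in $P$.

## 7 Estimation Performance

Suppose now that $\mathbf y$ is Gaussian. Let $R^*(B)$ be the minimax value of $E\|\hat f-f\|_n^2$ over all estimators, for the class $\{f:J(f)\le B\}$. Let $K^*$ be the number of indices $j$ with $B\gamma_j\ge j\sigma^2$. Assume that $K^*\ge1$, as is automatic for smoothing and thin plate splines.

**Corollary.** *For every design, the penalised spline with $\lambda=(K^*+1)\sigma^2/B$ and at most $CK^*$ suitably placed knots has maximum risk at most $CR^*(B)$, where $C$ depends only on $d$ and $s$. In one dimension, an O-spline with at most $K^*$ knots has maximum risk at most $5K^*\sigma^2\le16R^*(B)$.*

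**Proof.** The functions $\sum_{j\le K^*}\pm\sigma\phi_j$ have penalty at most $K^*\sigma^2/\gamma_{K^*}\le B$. Give the signs independent uniform priors. If a sign has posterior probability $\pi$ of being positive, the posterior variance of that coefficient is $4\sigma^2\pi(1-\pi)\ge2\sigma^2\min(\pi,1-\pi)$. The mean of $\min(\pi,1-\pi)$ is the Bayes error $\Phi(-1)$, where $\Phi$ is the standard normal distribution function. Hence $R^*(B)\ge0.317K^*\sigma^2$.

We have $\gamma_{K^*+1}<\lambda$. Theorem 2 with $\varepsilon=1$ and part (d) of the Lemma bound the risk by $CK^*\sigma^2$. For O-splines, Theorem 1 gives the bound $(2K^*+2m+1)\sigma^2\le5K^*\sigma^2$. If $K^*=n_U$, the same bound holds with the design points as knots. $\square$

Two examples show why these results do not follow by approximating the smoothing spline's risk, or by selecting basis functions from those centred at the data.

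**Proposition 2.** *(a) Let $d=1$. There are designs, bounds $B$ and functions with $J(f)\le B$ for which the smoothing spline has $\inf_\lambda R_{\mathcal H}(f,\lambda)/R^*(B)$ arbitrarily large.*

*(b) Consider a Matérn penalty with $d\ge2$ and $\nu>1$. There is an integer $r$ such that, for every $k$ and $A$, some design has $e(Z)>A\gamma_{r+1}$ for all sets $Z$ of at most $k$ design points.*

**Proof.** In (a) let $\mathcal H_0$ consist of the functions whose derivatives of order less than $m$ vanish at 0. In (b) let it be the closure of $C_c^\infty(\mathbb R^d\setminus\{0\})$. Its codimension $r$ is finite. In (a), $r=m$. In (b), its annihilator consists of the elements of $H^{-s}$ supported at the origin.

Let $b(x)$ be the norm of evaluation at $x$ on $(\mathcal H_0,J)$. Functions vanishing near 0 are dense in $\mathcal H_0$, so the normalised evaluation functionals tend weakly to zero as $x\to0$. From any sequence of non-zero points tending to 0 we can therefore select $p_1,\ldots,p_L$ whose normalised functionals have Gram matrix between $\mathbf I/2$ and $2\mathbf I$.

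Given $a_1\ge\cdots\ge a_L>0$, take $\mu$ large and repeat $p_j$ exactly $w_j$ times, where $\mu a_j\le w_jb(p_j)^2\le2\mu a_j$. The $j$th eigenvalue of $\|\cdot\|_n^2$ relative to $J$ on $\mathcal H_0$ then lies in $[\mu a_j/2,\,4\mu a_j]$. By (3),
$$\gamma_j\ge\mu a_j/2,\qquad\gamma_{j+r}\le4\mu a_j,\qquad1\le j\le L. \tag{14}$$

(a) For a large integer $A$ take $L=A^3$, with $a_j=A$ for $j\le m+1$ and $a_j=1$ otherwise. Put $B=\sigma^2/\mu$. By (14), $K^*\le2m+2$, so $R^*(B)\le10(m+1)\sigma^2$. Also $\mu A/2\le\gamma_{m+1}\le4\mu A$. Take $f=(B\gamma_{m+1})^{1/2}\phi_{m+1}$. If $\lambda\ge\mu A$, the squared bias is at least $A\sigma^2/50$. If $\lambda<\mu A$, the variance is at least $L\sigma^2/(1+2A)^2\ge A\sigma^2/9$.

(b) Let $\psi\in C_c^\infty(\mathbb R^d)$ equal the first coordinate near 0. The function $b$ is continuous, and $b(x)=o(|x|)$ by Sobolev embedding, since $\nu>1$. Every small sphere about 0 therefore contains a point where $\psi=b$. Select the $p_j$ among such points, and take all $a_j=1$.

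Given $Z$, there is a $g\in\mathcal H_0$ with $J(g)\le2k$ that equals $b$ on $Z$ and vanishes at the other $p_j$. Then $f=\psi-g$ vanishes on $Z$, while $\|f\|_n^2\ge\mu(L-k)$ and $J(f)\le2J(\psi)+4k$. By (14),
$$e(Z)/\gamma_{r+1}\ge(L-k)/\{8J(\psi)+16k\},$$
and $L$ is arbitrary. $\square$

These designs are extremely clustered. With all $a_j=1$, (14) also shows that the tail average $K^{-1}\sum_{j>K}\gamma_j$ can exceed $\gamma_{K+1}$ by any factor, as stated in the Introduction.

## 8 Closing Remarks

For O'Sullivan splines, using knots rather than an eigenbasis costs nothing in spectral norm. For thin plate and Matérn smoothers it costs a factor $1+\varepsilon$ in error and a fixed factor in the number of basis functions. Neither statement requires any regularity of the design.

The comparisons made here are at the design points and at given smoothing parameters. They do not cover extrapolation, or the variability added by estimating $\lambda$. The rule of Theorem 1 needs only one eigenvector, but the construction in Theorem 2 has large constants and involves an eigenvalue test for each candidate annulus. Finding a fast version with small constants remains open, as does the question of whether $\varepsilon=0$ is possible when $d\ge2$.
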